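\documentclass{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\DeclareMathOperator{\Prob}{P}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ARL}{ARL}
\DeclareMathOperator{\hit}{hit}
\newcommand{\R}{\mathbb{R}}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{algorithm}{Algorithm}

\title{Finite-Sample Guarantees for the Conditional Performance\\ of Control Charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the in-control state of a control chart is estimated, the bootstrap adjustment of Gandy and Kval\o y delivers a prescribed conditional performance with a probability that tends to the nominal level. We show that the nominal level can be guaranteed for every sample size and every in-control distribution, at no first-order cost. Under their differentiability condition, a correction of size $o_P(n^{-1/2})$ makes their bound valid in finite samples. If the performance measure has bounded derivatives, it suffices to add a constant multiple of $1/n$, and this order is best possible. We also give a resampling algorithm that sets the threshold of an arbitrary chart whose parameters are estimated from the same data. It guarantees the average run length, or the false alarm probability, without distributional assumptions. Under mild continuity conditions, no rule with this guarantee is asymptotically less conservative. The examples include CUSUM charts and charts based on regression models.
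\end{abstract}

\section{Introduction}

A control chart, such as the cumulative sum (CUSUM) chart of \citet{Page}, signals when a statistic computed from a stream of observations crosses a threshold. The threshold is chosen to give a prescribed in-control average run length (ARL) or false alarm probability. If the in-control state is estimated from $n$ past observations, the performance actually attained is random, and it can be far from the target \citep{Jensen}.

\citet{GK}, henceforth GK, proposed to bootstrap the past data and to adjust the chart so that it meets the target with probability $1-\alpha$. Their main theorem states that, under a Hadamard differentiability condition, this probability tends to $1-\alpha$ as $n\to\infty$ for a fixed in-control distribution. They establish the differentiability for CUSUM false alarm probabilities and the associated thresholds, but not for the ARL.

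The following example shows what such a limit leaves open. Take a CUSUM chart for an upward shift, with $n=50$, a target ARL of 100 and $\alpha=0.1$. Let the in-control distribution be standard normal, except for a component of mass just above $0.01$ far to the right. With probability about $0.99^{50}\approx0.6$ this component is absent from the past data. Each later observation from it then causes a signal, so the ARL is below 100. The nominal 90\% guarantee is thus met in at most about 40\% of the applications.

The criterion used by GK goes back to \citet{AK} and is now widely applied, see the review by \citet{Does}. Finite-sample solutions exist in pivotal parametric models \citep{GK,Diko}. For Shewhart charts there are distribution-free solutions based on tolerance limits \citep{Wilks,Goedhart}. For charts with memory we know of no distribution-free adjustment that is both valid for every $n$ and asymptotically exact.

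Outside process monitoring, the closest work is \citet{RW}. They construct intervals for a bounded mean that are valid for every $n$ and asymptotically efficient, and they indicate extensions to other settings. Later constructions cover means and regression coefficients \citep{AM,DGG}. Recently \citet{VT} proved the validity of a bound for the mean proposed by \citet{Gaffke} and studied by \citet{LMT}, and \citet{Ming} proved its efficiency. Uniform asymptotic validity of the bootstrap is studied by \citet{RS}. Our problem has two further difficulties. The performance of a chart is a nonlinear functional, which for the ARL involves infinitely many observations. It also depends on parameters estimated from the very data used to bound it.

More formally, let $P$ be the in-control distribution, $\hat\xi$ the estimated parameters, $q(P;\hat\xi)$ the conditional performance, and $V$ the upper bound for it proposed by GK. We prove three results.
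\begin{enumerate}
\item There is a bound $\bar V$ with coverage at least $1-\alpha$ for all $n$ and all $P$. In both the nonparametric and the normal setup of GK, $\bar V-V=o_P(n^{-1/2})$ wherever their differentiability and continuity conditions hold (Theorem~\ref{th:main}).
\item If $q$ has bounded derivatives, $V+C/n$ has coverage at least $1-\alpha$ for all $n$ and all $P$. The order $1/n$ is optimal (Theorem~\ref{th:rate}).
\item An explicit algorithm, with no unspecified constants, gives a threshold with the finite-sample guarantee for any chart. It is asymptotically optimal under conditions that do not involve Hadamard differentiability and that cover the ARL (Theorem~\ref{th:alg}).
\end{enumerate}

Section~\ref{sec:method} describes the constructions. Section~\ref{sec:theory} contains the theorems and examples, and Section~\ref{sec:reg} treats regression models. Section~\ref{sec:disc} discusses what remains open. The proofs are in the Appendix.

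\section{Monitoring with a finite-sample guarantee}
\label{sec:method}

\subsection{General idea}
\label{sec:idea}

In control, the past observations $X_1,\dots,X_n$ and the monitored observations $Y_1,Y_2,\dots$ are independent, with an unknown distribution $P$ on some measurable space. A chart consists of real statistics $S_t(\xi)$, each a measurable function of $Y_1,\dots,Y_t$ and of a parameter $\xi\in\Xi$. With threshold $c\in[0,\infty]$ it signals at
\[
\tau(\xi,c)=\inf\{t\ge1:S_t(\xi)>c\}.
\]
Our main example is the CUSUM chart with increment function $u$,
\begin{equation}
\label{eq:cusum}
S_t=\max\{0,S_{t-1}+u(Y_t;\xi)\},\qquad S_0=0.
\end{equation}
Let $q(P;\xi)\in\R$ be a quantity that we wish to bound from above. It may be the false alarm probability $\hit=\Prob(\tau\le T)$, a decreasing function of $\ARL=\E\tau$, or the threshold needed to reach a target.

Let $D_q$ be the set of possible in-control distributions, $\hat P\in D_q$ an estimator, and $\hat\xi=\xi(\hat P)$. We write $\Prob_Q$ when the data come from $Q$. The $a$-quantile of a distribution function $F$ is $\inf\{x:F(x)\ge a\}$. We fix $\alpha\in(0,1)$ and put $z=\Phi^{-1}(1-\alpha)$. Let $r_n(Q)$ be the $\alpha$-quantile, under $\Prob_Q$, of
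\[
R_n(Q)=\sqrt n\,\{q(\hat P;\hat\xi)-q(Q;\hat\xi)\}.
\]
The bound of GK, with infinitely many bootstrap replications, is $V=q(\hat P;\hat\xi)-r_n(\hat P)/\sqrt n$. Thus
\begin{equation}
\label{eq:root}
\sqrt n\,\{V-q(Q;\hat\xi)\}=R_n(Q)-r_n(\hat P).
\end{equation}
Like GK, we assume that these quantities are measurable.

To correct $V$, take nested confidence sets $\mathcal C_1\subset\mathcal C_2\subset\dots\subset D_q$, computed from the past data, with
\begin{equation}
\label{eq:sets}
\Prob_Q(Q\in\mathcal C_j)\ge1-\alpha/j^2\qquad\text{for all $Q\in D_q$ and all $j$}.
\end{equation}
Put $\varepsilon_1=\infty$ and $\varepsilon_j=1/j$ for $j\ge2$, and define the events
\[
A_j(Q)=\bigl\{Q\in\mathcal C_j,\ q(Q;\hat\xi)\le V+\varepsilon_j/\sqrt n\bigr\}.
\]
Let $j(Q)$ be the largest $j\le n$ with $\Prob_Q(A_j(Q))\ge1-\alpha$. It exists because $j=1$ qualifies, and it is not random. We say that $Q$ is \emph{accepted} if $A_{j(Q)}(Q)$ occurs, and we set
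\begin{equation}
\label{eq:Vbar}
\bar V=\max\bigl[V,\ \sup\{q(Q;\hat\xi):Q\text{ accepted}\}\bigr].
\end{equation}
Maximising over a preliminary confidence set is the device of \citet{BB} and \citet{RW}. Here each candidate $Q$ selects its own confidence level. Because of this, differentiability at the single point $P$, with no rate, will be enough.

\subsection{An algorithm for the threshold}
\label{sec:alg}

The supremum in (\ref{eq:Vbar}) is usually not computable, so we treat the choice of a threshold directly. Let
\[
w(\tau)=\sum_{t\in I}1(\tau>t),\qquad \mu(\xi,c)=\mu(P;\xi,c)=\E w(\tau(\xi,c)).
\]
For $I=\{0,1,2,\dots\}$ we have $\mu=\ARL$, and the target is some $\gamma>1$. For $I=\{T\}$ we have $\mu=1-\hit$, and the target is some $\gamma\in(0,1)$. A threshold $\hat c$ \emph{has the guarantee} if
\begin{equation}
\label{eq:guarantee}
\Prob_P\{\mu(P;\hat\xi,\hat c)\ge\gamma\}\ge1-\alpha\qquad\text{for all $n$ and all $P$}.
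\end{equation}

For $x\in[0,\infty)^k$ let $G_a(x)$ be the $a$-quantile of
\begin{equation}
\label{eq:dir}
\sum_{j=1}^kE_jx_j\Big/\sum_{j=0}^kE_j,
\end{equation}
where $E_0,\dots,E_k$ are independent standard exponential variables. This is Gaffke's bound. It is nondecreasing in each $x_j$. By Theorem~1 of \citet{VT}, if $W=(W_1,\dots,W_k)$ has independent nonnegative components with common mean $\nu$, then
\begin{equation}
\label{eq:VT}
\Prob(G_a(W)>\nu)\le a.
\end{equation}

The algorithm uses positive integers $m,B,\ell$, a number $\delta\in(0,\alpha)$, and a countable set $\Xi_n\subset\Xi$ with weights $\pi(\xi)>0$ whose sum is at most one. The estimator $\hat\xi$ may be any function of all the past data with values in $\Xi_n$, for example a standard estimator rounded to finite precision.

\begin{algorithm}[Permuted batches]
\label{alg}
\leavevmode
\begin{enumerate}
\item Cut the past data into batches of length $m$, and draw $B$ independent uniform permutations of each batch. Run the chart $\lambda=(\xi,c)$ on each permuted batch. Let $W_j(\lambda)$ be the average of $w(\min(\tau,m+1))$ over the permutations of batch $j$. It lies in $[0,b]$, where $b=w(m+1)$.
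\item Set aside $2\ell$ pilot batches and use them, in any way, to choose a reference chart $\tilde\lambda=(\tilde\xi,\tilde c)$. Let $W(\lambda)=(W_1(\lambda),\dots,W_k(\lambda))$ refer to the other $k$ batches.
\item Put
\[
L(\xi,c)=G_{\alpha-\delta}\{W(\tilde\lambda)\}+L_1(\xi,c),\qquad
L_1(\xi,c)=G_{\delta\pi(\xi)}\{b+W(\xi,c)-W(\tilde\lambda)\}-b.
\]
\item Return the smallest $\hat c\ge0$ with $L(\hat\xi,\hat c)\ge\gamma$. If there is none, or if $k<1$, return $\hat c=\infty$.
\end{enumerate}
\end{algorithm}

The last step is well defined because $L(\xi,\cdot)$ is a nondecreasing, right-continuous step function. The batches are independent, so (\ref{eq:VT}) applies. Permuting within batches recovers the information that a single run of the chart would waste. The same compromise underlies block $U$-statistics, see e.g.\ \citet{ZGB}. The dependence of $\hat\xi$ on the data is paid for by a weighted union bound. This bound is applied only to differences from the reference chart, and these have a small variance.

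\begin{remark}
\label{rem:n}
Infinite thresholds cannot be avoided for small $n$. Consider (\ref{eq:cusum}) with a fixed increment function that is unbounded above. Suppose that $\hat c$ has the guarantee for the ARL and is almost surely finite under some $P_0$. Let $P$ be the mixture of $P_0$ with an atom of mass $p>1/\gamma$ at $y$. If $\hat c<u(y)$, the ARL under $P$ is at most $1/p<\gamma$. Hence $(1-p)^n\Prob_{P_0}(\hat c<u(y))\le\alpha$. Letting $u(y)\to\infty$ and $p\downarrow1/\gamma$ gives $(1-1/\gamma)^n\le\alpha$. For $\gamma=100$ and $\alpha=0.1$ this means $n\ge230$.
\end{remark}

\section{General theory}
\label{sec:theory}

\subsection{Main theorems}

Suppose that $D_q$ is a subset of a normed space $D$, that $D_0$ is a linear subspace of $D$, and that $\Xi$ is a topological space. Sequences may be indexed by any infinite set of sample sizes. Weak convergence, written $\leadsto$, is as in \citet{VW}. If $\bar V$ is not measurable, coverage means inner probability.

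\begin{theorem}
\label{th:main}
For every $n$ and every $P\in D_q$,
\[
\Prob_P\{q(P;\hat\xi)\le\bar V\}\ge1-\alpha.
\]
Suppose in addition that the following hold at $P$.
\begin{itemize}
\item[a)] The map $\xi$ is continuous at $P$, and there is a continuous linear map $q':D_0\to\R$ with
\[
\{q(P+t_nh_n;\xi_n)-q(P;\xi_n)\}/t_n\to q'(h)
\]
whenever $t_n\to0$, $h_n\to h\in D_0$, $\xi_n\to\xi(P)$ and $P+t_nh_n\in D_q$.
\item[b)] There is a tight centred Gaussian element $Z$ of $D_0$ such that $\sqrt n(\hat P-Q_n)\leadsto Z$ under $\Prob_{Q_n}$ whenever $\sqrt n(Q_n-P)$ converges to an element of $D_0$.
\item[c)] Let $j$ be fixed. If for each $n$ there is a sample for which both $P$ and $Q_n$ lie in $\mathcal C_j$, then a subsequence of $\sqrt n(Q_n-P)$ converges to an element of $D_0$.
\end{itemize}
Then $\bar V-V=o_P(n^{-1/2})$. If $\Var q'(Z)>0$, the coverage probabilities of $V$ and $\bar V$ both tend to $1-\alpha$.
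\end{theorem}

The proof is in Appendix~\ref{app:main}. Condition a) is the differentiability and continuity assumption of GK. Conditions b) and c) replace their assumptions on $\hat P$ and its bootstrap version. In an abstract model they ask for more. However, they do not involve the chart, and by Lemma~\ref{le:setups} they hold at every $P$ in both setups that GK consider. The nondegeneracy condition of GK is needed only for the last statement.

The next theorem determines the size of the correction when $q$ has bounded derivatives in the sense of von Mises.

\begin{definition}
\label{def:smooth}
A functional $\theta$ on a convex set of finite measures is \emph{$(k,M)$-smooth} if there are jointly measurable functions $\theta_j(Q;x_1,\dots,x_j)$, $0\le j\le k$, with $\theta_0=\theta$ and $|\theta_j|\le M$, such that for $j<k$ and all $Q,Q',x$,
\begin{equation}
\label{eq:smooth}
\theta_j(Q';x)-\theta_j(Q;x)=\int_0^1\!\!\int\theta_{j+1}(Q+s(Q'-Q);x,y)\,(Q'-Q)(dy)\,ds.
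\end{equation}
A pair of measures is regarded as one measure on two disjoint copies of the sample space.
\end{definition}

\begin{theorem}
\label{th:rate}
Let $D_q$ be the set of all distributions on a measurable space and let $\hat P$ be the empirical distribution. Suppose that $(Q,Q')\mapsto q(Q;\xi(Q'))$ is $(4,M)$-smooth, where $M>0$. There is a constant $C_\alpha$, depending only on $\alpha$, such that for every $n$ and every $P$,
\[
\Prob_P\Bigl\{q(P;\hat\xi)\le V-\frac{C_\alpha M}n\Bigr\}\le1-\alpha\le\Prob_P\Bigl\{q(P;\hat\xi)\le V+\frac{C_\alpha M}n\Bigr\}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:rate}. No lower bound on the asymptotic variance is required. For fixed $\xi$, the smoothness condition holds for the false alarm probability of every chart and for a transformed ARL of every CUSUM chart, see Lemma~\ref{le:smooth}.

\begin{remark}
The order $1/n$ cannot be improved. For $q=\hit$ with $T=1$ and fixed $\xi$, let $p$ be the signal probability. Then $V=0$ with probability at least $(1-p)^n$. Any deterministic margin that is valid for all $p$ is therefore at least $1-\alpha^{1/n}\sim n^{-1}\log(1/\alpha)$.

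Some condition on the dependence on $\xi$ is also necessary. Let $\xi(\hat P)$ be the support of $\hat P$, let the chart signal at any value outside this set, and let $T=1$. For continuous $P$ we have $\hit(P;\hat\xi)=1$, whereas $V\to e^{-1}$, the limiting fraction of the data omitted by a bootstrap sample.
\end{remark}

We turn to Algorithm~\ref{alg}. For its asymptotic analysis let $\Xi\subset\R^p$ be open, and use
\begin{equation}
\label{eq:tuning}
\begin{gathered}
m=\lceil n^{1/5}\rceil,\qquad B=m^2,\qquad\ell=\lceil n^{1/2}\rceil,\qquad\delta=\alpha/(n+1),\\
\Xi_n=\Xi\cap n^{-1}\mathbb Z^p,\qquad\pi(\xi)\propto(1+n|\xi|)^{-p-1}.
\end{gathered}
\end{equation}
Let $\tilde\xi$ be the estimator $\hat\xi$ computed from the first $\ell$ pilot batches. Let $\tilde c$ be the smallest $c$ at which the average of $W_j(\tilde\xi,c)$ over the other $\ell$ pilot batches reaches $\gamma$, or $\infty$ if there is none.

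\begin{theorem}
\label{th:alg}
For every chart, every estimator with values in $\Xi_n$ and every choice of the tuning constants, the threshold $\hat c$ of Algorithm~\ref{alg} has the guarantee (\ref{eq:guarantee}).

Now use the choices just described. Let $\lambda_0=(\xi_0,c_0)$ satisfy $\mu(P;\lambda_0)=\gamma$. Suppose that there are a bounded neighbourhood $N$ of $\xi_0$, finite thresholds $c_-<c_0<c_+$, and constants $K<\infty$ and $\kappa\in(0,1/2]$ such that the following hold.
\begin{itemize}
\item[a)] For $\xi\in N$, $\mu(\xi,\cdot)$ is continuous on $[c_-,c_+]$, and $\sup_N\mu(\xi,c_-)<\gamma<\inf_N\mu(\xi,c_+)$.
\item[b)] For $\xi\in N$, $\E|w(\tau(\xi,c_0))-w(\tau(\lambda_0))|\le K|\xi-\xi_0|^\kappa$.
\item[c)] For $\xi\in N$ and $t\in I$, $\Prob(\tau(\xi,c_+)>t)\le Ke^{-\kappa t}$.
\item[d)] $\hat\xi-\xi_0=O_P(n^{-\kappa})$.
\item[e)] $\sigma^2=\int g^2dP>0$, where $g=\sum_{t\in I}g_t$ and
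\[
g_t(y)=\sum_{i=1}^t\{\Prob(\tau(\lambda_0)>t\mid Y_i=y)-\Prob(\tau(\lambda_0)>t)\}.
\]
\end{itemize}
Then, for every $x\in\R$,
\begin{equation}
\label{eq:limit}
\Prob_P\{\mu(\hat\xi,\hat c)\le\gamma+x/\sqrt n\}\to\Phi(x/\sigma-z).
\end{equation}
Moreover, every possibly randomised threshold $\check c$ with the guarantee satisfies, for every $x>0$,
\begin{equation}
\label{eq:optimal}
\limsup_{n\to\infty}\Prob_P\{\mu(\hat\xi,\check c)\le\gamma+x/\sqrt n\}\le\Phi(x/\sigma-z).
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:alg}. By (\ref{eq:limit}), the probability of missing the target tends to exactly $\alpha$. By (\ref{eq:optimal}), no valid rule overshoots the target by less, to first order. This matters because a higher threshold delays the signal under every out-of-control distribution. Condition a) says that the target can be attained, and b) is a weak form of continuity in the parameter. Condition c) is automatic for false alarm probabilities. It gives $g\in L^4(P)$, since $\|g_t\|_4\le2t\Prob(\tau(\lambda_0)>t)^{1/4}$.

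\subsection{Examples}

The lemmas in this section are proved in Appendix~\ref{app:ex}.

\subsubsection{Nonparametric and normal setups}

For observations in $\R^d$, let $\mathcal A$ consist of $\emptyset$, $\R^d$ and the orthants $(-\infty,x]$. Let $D=l_\infty(\mathcal A)$ with the supremum norm, and put $\rho(A,A')=P(A\triangle A')$. Let $D_P$ be the set of uniformly $\rho$-continuous elements of $D$ that vanish at $\emptyset$ and $\R^d$.

\begin{lemma}
\label{le:setups}
In each of the following cases there are sets satisfying (\ref{eq:sets}) for which conditions b) and c) of Theorem~\ref{th:main} hold at every $P\in D_q$.
\begin{itemize}
\item[a)] $D_q$ is any set of distributions on $\R^d$ that contains those with finite support, $\hat P$ is the empirical distribution, and $D_0=D_P$.
\item[b)] $D_q$ is the univariate normal family, $\hat P$ consists of the sample mean and variance, $n\ge2$, and $D=D_0=\R^2$.
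\end{itemize}
\end{lemma}

For $d=1$ and continuous $P$, the space $D_P$ is contained in the tangent space used by GK. Their differentiability results for CUSUM charts can therefore be used in Theorem~\ref{th:main}. Note that the mean is not continuous in the supremum norm. In the nonparametric setup, both their theorem and Theorem~\ref{th:main} thus call for parameters such as trimmed means or quantiles. The sample mean is covered by Theorem~\ref{th:alg}.

\subsubsection{Charts with bounded derivatives}

\begin{lemma}
\label{le:smooth}
The smoothness condition of Theorem~\ref{th:rate} holds in the following cases, with $M$ independent of the threshold.
\begin{itemize}
\item[a)] The chart is arbitrary, $\xi$ is fixed and $q=\hit$. Here $M=T^4$.
\item[b)] The chart is any CUSUM chart, $\xi$ is fixed and $q=\exp(-\ARL/\gamma)$. Here $M$ depends only on $\gamma$.
\item[c)] An arbitrary chart is run on $Y_t-\xi+\epsilon_t$, where the $\epsilon_t$ are independent artificial $N(0,s^2)$ variables, $\xi(Q)=\int\psi\,dQ$ for a bounded $\psi$, and $q=\hit$. Here $M$ depends only on $T$, $s>0$ and $\sup|\psi|$.
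\end{itemize}
\end{lemma}

Cases a) and b) also apply, by conditioning, if $\xi$ is estimated from separate data. In these two cases Theorem~\ref{th:rate} yields thresholds. Let $\beta$ be the target for $q$, and choose $\hat c$ so that $V+C_\alpha M/n\le\beta$ at all thresholds $c\ge\hat c$, with $\hat c=\infty$ if this is impossible. For each $c$ at which the true $q$ exceeds $\beta$, the event $\{\hat c\le c\}$ has probability at most $\alpha$. These events increase with $c$, so $\hat c$ meets the target with probability at least $1-\alpha$.

\subsubsection{CUSUM charts with estimated parameters}

\begin{lemma}
\label{le:cusum}
Consider the chart (\ref{eq:cusum}) with either performance measure. Suppose that $\mu(\xi_0,0)<\gamma$, that $0<\Prob(u(Y_1;\xi_0)>0)<1$, and that the distribution function of $u(Y_1;\xi_0)$ is H\"older continuous. Suppose also that, for $\xi$ near $\xi_0$, the variable $u(Y_1;\xi)$ has no atoms and
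\[
|u(y;\xi)-u(y;\xi_0)|\le H(y)|\xi-\xi_0|,\qquad\E H(Y_1)<\infty.
\]
Then there is a $c_0$ with $\mu(\xi_0,c_0)=\gamma$ for which conditions a), b), c) and e) of Theorem~\ref{th:alg} hold.
\end{lemma}

For the classical increments $u(y;\xi)=(y-\xi_1-\Delta/2)/\xi_2$ we can take $H(y)$ proportional to $1+|y|$, and a bounded density gives the continuity requirements. The rounded sample mean and standard deviation satisfy d) if a moment of order greater than two is finite. Condition e) corresponds to the nondegeneracy condition that GK left unverified in their nonparametric example.

\section{Regression models}
\label{sec:reg}

Theorem~\ref{th:alg} places no restriction on the sample space. An observation may be a pair $(y,x)$ of a response and a row vector of covariates, and the algorithm then permutes whole pairs. The guarantee holds whether or not the fitted model is correct. For optimality we use Lemma~\ref{le:cusum}. We assume here that the increments take both signs and that $\mu(\xi_0,0)<\gamma$.

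\subsection{Linear models}

The residual CUSUM has $u=y-x\xi-\Delta/2$, so $H=|x|$. Suppose that the response has a uniformly bounded conditional density given the covariates. Then $u$ has a bounded density for every $\xi$. Suppose further that fourth moments are finite and that the second moment matrix of the covariates is nonsingular. The least squares estimator is then $\sqrt n$-consistent for the coefficient $\xi_0$ of the best linear predictor. All conclusions of Theorem~\ref{th:alg} follow. For this chart GK only conjectured the asymptotic validity of their adjustment.

\subsection{Logistic regression}

For a shift $\Delta>0$ in the log odds, $u=y\Delta+\log(1+e^{x\xi})-\log(1+e^{\Delta+x\xi})$, and again $H=|x|$. For each $y$, the derivative of $u$ with respect to $x\xi$ is continuous and negative. Lemma~\ref{le:cusum} therefore applies if the covariates are bounded and the linear predictor has a bounded density for each $\xi$ near $\xi_0$. Any estimator satisfying condition d) may be used.

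\section{Conclusions and discussion}
\label{sec:disc}

A conditional in-control performance can be guaranteed in finite samples, for all distributions, without a first-order loss. For the bootstrap bound of GK the required correction is $o_P(n^{-1/2})$ under differentiability at a point. Under bounded derivatives its worst-case order is exactly $1/n$. For thresholds, Algorithm~\ref{alg} has the guarantee and attains the best possible limit distribution.

Some questions remain. Theorem~\ref{th:main} is an existence result, and we have not evaluated the constant in Theorem~\ref{th:rate}. We do not know whether a correction of order $1/n$ is achievable for an unsmoothed CUSUM chart whose parameters come from the same data. The choices (\ref{eq:tuning}) are made for the proof. In practice the batch length must be at least $T$, or exceed $\gamma-1$ for the ARL, and we have not studied by simulation how conservative the algorithm is for moderate $n$. Finally, all results assume independent, identically distributed observations.

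\appendix

\section{Proof of Theorem~\ref{th:main}}
\label{app:main}

By the definition of $j(P)$, the true distribution is accepted with probability at least $1-\alpha$. When it is accepted, $q(P;\hat\xi)\le\bar V$. This proves the first statement.

Now assume a)--c) and put $\sigma^2=\Var q'(Z)$. Let $h_n=\sqrt n(Q_n-P)\to h\in D_0$. By b), $\sqrt n(\hat P-P)\leadsto Z+h$ under $\Prob_{Q_n}$. We have $R_n(Q_n)=f_n(\sqrt n(\hat P-P))$, where
\[
f_n(v)=\sqrt n\,\bigl[q\{P+v/\sqrt n;\xi(P+v/\sqrt n)\}-q\{P+h_n/\sqrt n;\xi(P+v/\sqrt n)\}\bigr].
\]
If $v_n\to v\in D_0$, two applications of a) give $f_n(v_n)\to q'(v)-q'(h)$. The extended continuous mapping theorem \citep[Theorem~1.11.1]{VW} yields $R_n(Q_n)\leadsto N(0,\sigma^2)$. Hence $r_n(Q_n)\to-z\sigma$, also when $\sigma=0$.

This holds for every such sequence $Q_n$. We can therefore apply the same theorem to the maps $v\mapsto r_n(P+v/\sqrt n)$, whose limit is constant. It follows that $r_n(\hat P)\to-z\sigma$ in $\Prob_{Q_n}$-probability. By (\ref{eq:root}), for $\varepsilon>0$,
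\begin{equation}
\label{eq:local}
\Prob_{Q_n}\{q(Q_n;\hat\xi)>V+\varepsilon/\sqrt n\}\to\Phi(-z-\varepsilon/\sigma),
\end{equation}
where the limit is $0$ if $\sigma=0$. If $\sigma>0$, this also holds for $\varepsilon=0$.

Every sufficiently large $J\ge2$ satisfies
\begin{equation}
\label{eq:J}
\Phi\{-z-1/(J\sigma)\}+\alpha/J^2<\alpha,
\end{equation}
because the first term falls short of $\alpha$ by at least a constant times $1/J$. Fix such a $J$. Let $\mathcal Q_n$ be the set of all $Q$ that lie in $\mathcal C_J$ together with $P$ for some sample of size $n$.

We claim that, for large $n$, $j(Q)\ge J$ for all $Q\in\mathcal Q_n$. Otherwise there are $Q_n\in\mathcal Q_n$ with $j(Q_n)<J$ for infinitely many $n$. By c), we may assume that $\sqrt n(Q_n-P)$ converges to an element of $D_0$. Then (\ref{eq:sets}), (\ref{eq:local}) and (\ref{eq:J}) give $\Prob_{Q_n}(A_J(Q_n))>1-\alpha$ eventually, which contradicts $j(Q_n)<J$.

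Let $n$ be large, suppose that $P\in\mathcal C_J$, and let $Q$ be accepted. If $j(Q)<J$, then $Q\in\mathcal C_{j(Q)}\subset\mathcal C_J$. Thus $Q\in\mathcal Q_n$, contradicting the claim. So every accepted $Q$ has $j(Q)\ge J$, and hence $q(Q;\hat\xi)\le V+1/(J\sqrt n)$. We conclude that, for large $n$,
\[
0\le\sqrt n(\bar V-V)\le1/J\quad\text{with probability at least }1-\alpha/J^2.
\]
As $J$ is arbitrarily large, $\bar V-V=o_P(n^{-1/2})$. The last statement of the theorem follows from (\ref{eq:local}) with $Q_n=P$, by taking $\varepsilon=0$ and by letting $\varepsilon\downarrow0$. \qed

\section{Proof of Theorem~\ref{th:rate}}
\label{app:rate}

In this section $C$ denotes absolute constants. For a statistic $F$, let $F^{(i)}$ be obtained by replacing $X_i$ with an independent copy $X_i'$. Define the norm
\[
\|F\|_*^2=\E F^2+\sum_{i=1}^n\E(F-F^{(i)})^2.
\]
Taking absolute values does not increase this norm. We use the Efron--Stein inequality $\Var F\le\frac12\sum_i\E(F-F^{(i)})^2$. We also use the following consequence of \citet[Theorem~2.1]{CS} and the Cauchy--Schwarz inequality. If the $\zeta_i=\zeta(X_i)$ are centred and $\sum_i\E\zeta_i^2=1$, then
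\begin{equation}
\label{eq:CS}
\sup_x\Bigl|\Prob\Bigl(\sum_i\zeta_i+F\le x\Bigr)-\Phi(x)\Bigr|\le6.1\sum_i\E|\zeta_i|^3+2\|F\|_*.
\end{equation}
The next lemma is a standard type of expansion; see \citet{CST} for related bounds.

\begin{lemma}
\label{le:expand}
Let $\theta$ be $(3,M)$-smooth on the set of all distributions, and let $\dot\theta$ be $\theta_1(P;\cdot)$ centred under $P$. Then $F=\theta(\hat P)-\theta(P)-n^{-1}\sum_i\dot\theta(X_i)$ satisfies $\|F\|_*\le CM/n$.
\end{lemma}

\begin{proof}
First let $\theta$ be only $(2,M)$-smooth. Put $P_i=n^{-1}\{\sum_{l\le i}\delta_{X_l}+(n-i)P\}$, where $\delta_x$ is the point mass at $x$. The total variation norm of $P_i-P_{i-1}$ is at most $2/n$. By (\ref{eq:smooth}), $\theta(P_i)-\theta(P_{i-1})$ is within $2M/n^2$ of $\int\theta_1(P_{i-1};y)(P_i-P_{i-1})(dy)$, which has mean zero. Also, replacing one observation changes $\theta(\hat P)$ by at most $2M/n$. Hence
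\begin{equation}
\label{eq:mse}
|\E\theta(\hat P)-\theta(P)|\le2M/n,\qquad\E\{\theta(\hat P)-\theta(P)\}^2\le6M^2/n.
\end{equation}

Now let $\theta$ be $(3,M)$-smooth. Let $\check P$ be the empirical distribution with $X_i$ replaced by a third independent copy. Every mixture of $\hat P$ and $\hat P^{(i)}$ is within $2/n$ of $\check P$. So (\ref{eq:smooth}) gives
\[
n|F-F^{(i)}|\le|\theta_1(\check P;X_i)-\theta_1(P;X_i)|+|\theta_1(\check P;X_i')-\theta_1(P;X_i')|+4M/n.
\]
Here $\check P$ is independent of $(X_i,X_i')$, and each $\theta_1(\cdot;x)$ is $(2,M)$-smooth. By (\ref{eq:mse}), $\E(F-F^{(i)})^2\le CM^2/n^3$. The Efron--Stein inequality and the bound $|\E F|\le2M/n$ complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
By scaling we may take $M=1$. Let $g_Q$ be the first derivative of $q(\cdot;\xi(Q))$ at $Q$, centred under $Q$. Then $|g_Q|\le2$. Put $v(Q)=\sigma(Q)^2=\int g_Q^2\,dQ$ and $\sigma=\sigma(P)$.

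The functional $Q\mapsto q(Q;\xi(Q))-q(P;\xi(Q))$ is $(3,C)$-smooth and vanishes at $P$. At $Q=P$ the two derivatives through $\xi$ cancel. Lemma~\ref{le:expand} therefore gives
\begin{equation}
\label{eq:Rexp}
R_n(P)=n^{-1/2}\sum_ig_P(X_i)+F,\qquad\|F\|_*\le C/\sqrt n.
\end{equation}
By the product rule, $Q\mapsto g_Q(y)$ and $v$ are $(3,C)$-smooth. If $\partial g_Q(y;x)$ denotes the derivative of the former, then
\[
v_1(P;x)=g_P(x)^2+2\int g_P(y)\,\partial g_P(y;x)\,P(dy).
\]
The $L^2(P)$ norm of this function is at most $C\sigma$. Lemma~\ref{le:expand} and (\ref{eq:mse}) now give
\begin{equation}
\label{eq:vexp}
\|v(\hat P)-v(P)\|_*\le C(\sigma/\sqrt n+1/n),\qquad\E v(\hat P)\le\sigma^2+C/n.
\end{equation}

For $y\in\{0,z\}$ put $H_y=R_n(P)+y\{\sigma(\hat P)-\sigma\}$. We show that there is a $K$, depending only on $\alpha$, such that for all $n$ and $P$,
\begin{equation}
\label{eq:quant}
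\Prob(H_y+z\sigma\le-K/\sqrt n)<\alpha<\Prob(H_y+z\sigma\le K/\sqrt n).
\end{equation}
Let $\varepsilon=1/(\sigma\sqrt n)\in(0,\infty]$, and suppose first that $\varepsilon\le1$. Put $S=|v(\hat P)-v(P)|/\sigma$. Then $|\sigma(\hat P)-\sigma|\le S$, and $\|S\|_*\le C/\sqrt n$ by (\ref{eq:vexp}). With $\zeta_i=\varepsilon g_P(X_i)$, the variable $H_y/\sigma$ lies between the two variables $\sum_i\zeta_i+(F\pm|z|S)/\sigma$. Also $\sum_i\E|\zeta_i|^3\le2\varepsilon$. Applying (\ref{eq:CS}) to both variables gives
\[
\sup_x|\Prob(H_y\le\sigma x)-\Phi(x)|\le K_0\varepsilon,
\]
where $K_0\ge1$ depends only on $\alpha$. Let $\phi_0$ be the minimum of the standard normal density on $[-z-1,-z+1]$, and put $K_1=2K_0/\phi_0>1$. If $\varepsilon\le1/K_1$, taking $x=-z\pm K_1\varepsilon$ proves (\ref{eq:quant}) for every $K\ge K_1$.

If $\varepsilon>1/K_1$, then $\sigma<K_1/\sqrt n$. By (\ref{eq:Rexp}) and (\ref{eq:vexp}), $\E(H_y+z\sigma)^2\le K_2/n$, where $K_2$ depends only on $\alpha$. Chebyshev's inequality gives (\ref{eq:quant}) as soon as $K^2>K_2/\min(\alpha,1-\alpha)$.

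With $y=0$, (\ref{eq:quant}) shows that $|r_n(Q)+z\sigma(Q)|\le K/\sqrt n$ for every distribution $Q$, including $Q=\hat P$. By (\ref{eq:root}),
\[
\bigl|\sqrt n\{V-q(P;\hat\xi)\}-(H_z+z\sigma)\bigr|\le K/\sqrt n.
\]
Now (\ref{eq:quant}) with $y=z$ proves the theorem with $C_\alpha=3K$.
\end{proof}

\section{Proof of Theorem~\ref{th:alg}}
\label{app:alg}

\subsection{The guarantee}

For fixed $\lambda$ let $\mu_m(\lambda)=\E W_1(\lambda)=\sum_{t\in I,\,t\le m}\Prob(\tau(\lambda)>t)$. Then $\mu_m\le\mu$. Condition on the pilot batches and their permutations. The other batches, with their permutations, are independent and identically distributed. By (\ref{eq:VT}), the event $G_{\alpha-\delta}\{W(\tilde\lambda)\}>\mu_m(\tilde\lambda)$ has probability at most $\alpha-\delta$.

Fix $\xi\in\Xi_n$ and $c$ with $\mu(\xi,c)<\gamma$. The event $L_1(\xi,c)\ge\gamma-\mu_m(\tilde\lambda)$ implies $L_1(\xi,c)>\mu_m(\xi,c)-\mu_m(\tilde\lambda)$. By (\ref{eq:VT}) it has probability at most $\delta\pi(\xi)$. These events increase with $c$, so the same bound holds for their union over all such $c$. We now sum over $\xi$. With probability at least $1-\alpha$, we have $L(\xi,c)<\gamma$ for all $\xi\in\Xi_n$ and all $c$ with $\mu(\xi,c)<\gamma$. As the threshold $\infty$ always meets the target, (\ref{eq:guarantee}) follows.

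\subsection{Two lemmas}

From now on assume (\ref{eq:tuning}) and a)--e). Constants $C$ do not depend on $n$ or $\lambda$. For $\lambda\in N\times[c_-,c_+]$ put $d(\lambda)=\E|w(\tau(\lambda))-w(\tau(\lambda_0))|$, which is bounded by c). Since $\tau$ is monotone in $c$, condition b) gives
\begin{equation}
\label{eq:d}
d(\xi,c)\le|\mu(\xi,c)-\mu(\xi,c_0)|+d(\xi,c_0)\le|\mu(\xi,c)-\gamma|+2K|\xi-\xi_0|^\kappa.
\end{equation}
For a given sequence of observations, the variables $f_t=1(\tau(\lambda)>t)-1(\tau(\lambda_0)>t)$ all have the same sign. Hence, for $t\in I$,
\begin{equation}
\label{eq:ft}
\E f_t^2=\E|f_t|\le\min\{d(\lambda),2Ke^{-\kappa t}\}\le Cd(\lambda)^{1/2}e^{-\kappa t/2}.
\end{equation}
Condition c) also gives $0\le\mu(\lambda)-\mu_m(\lambda)\le Ce^{-\kappa m}=o(n^{-1/2})$. Let $\bar g_j$ be the average of $g$ over batch $j$.

\begin{lemma}
\label{le:batch}
For $\lambda\in N\times[c_-,c_+]$ we have $m\Var\{W_1(\lambda)-W_1(\lambda_0)\}\le Cd(\lambda)^{1/2}$. Moreover, $m\Var\{W_1(\lambda_0)-\bar g_1\}\to0$. In particular, $m\Var W_1(\lambda)\le C$.
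\end{lemma}

\begin{proof}
Let $f$ be a function of the first $t\le m$ entries of a permuted batch. Let $W^f$ be its average over the $B$ random permutations and $U^f$ its average over all permutations. Then $U^f$ is a $U$-statistic of degree $t$, so $\Var U^f\le(t/m)\E f^2$ \citep{Hoeffding}. Given the batch, $W^f-U^f$ is centred, and $\E(W^f-U^f)^2\le\E f^2/B$. Thus $m\Var W^f\le(t+1)\E f^2$. Apply this to $f_t$, use (\ref{eq:ft}), and add the standard deviations over $t$. This proves the first claim.

Now take $f=1(\tau(\lambda_0)>t)$. The H\'ajek projection of $U^f-\E f$ is the average $\bar g_{t,1}$ of $g_t$ over the batch. For fixed $t$ we have $m\Var(U^f-\bar g_{t,1})\to0$ \citep{Hoeffding}. Since $m/B\to0$, the same holds with $W^f$ in place of $U^f$. Subtracting the projection reduces the variance, so $m\Var(W^f-\bar g_{t,1})\le(t+1)Ke^{-\kappa t}$. By dominated convergence, the sum of the square roots over $t\in I$, $t\le m$, tends to zero. The remaining terms of $g$ contribute at most $\sum_{t\in I,\,t>m}\|g_t\|_2$, which also tends to zero.
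\end{proof}

\begin{lemma}
\label{le:chernoff}
Let $W=(W_1,\dots,W_k)$ have independent, identically distributed components in $[0,b']$, with mean $\nu$ and variance at most $v$. For $s>0$,
\[
\Prob\{G_a(W)\le\nu-s\}\le\frac2a\exp\Bigl\{-\frac{ks^2}{8(v+b's)}\Bigr\}.
\]
\end{lemma}

\begin{proof}
We may assume $s\le\nu$. Let $A$ be the average (\ref{eq:dir}) with $x=W$. The event in question is $\Prob(A\le\nu-s\mid W)\ge a$, so its probability is at most $\Prob(A\le\nu-s)/a$. Further, $A\le\nu-s$ means that $\sum_{j\ge1}E_j(W_j-\nu+s)\le E_0(\nu-s)$.

Put $\theta=s/\{4(v+b's)\}\le1/(4b')$. Then $\E e^{\theta E_0(\nu-s)}\le2$. Since $1/(1+y)\le1-y+2y^2$ for $y\ge-1/2$,
\[
\E e^{-\theta E_j(W_j-\nu+s)}=\E\frac1{1+\theta(W_j-\nu+s)}\le1-\theta s+2\theta^2(v+s^2)\le e^{-\theta s/2}.
\]
Markov's inequality gives $\Prob(A\le\nu-s)\le2e^{-k\theta s/2}$.
\end{proof}

\subsection{The limit distribution}

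Put $\eta=\kappa^2/2\le1/8$ and $\Lambda_n=\{\lambda\in N\times[c_-,c_+]:d(\lambda)\le n^{-\eta}\}$. Note that $km/n\to1$.

\emph{The reference chart.} By d), $\tilde\xi-\xi_0=O_P(n^{-7\kappa/10})$. Given $\tilde\xi\in N$, condition a) provides thresholds in $[c_-,c_+]$ at which $\mu(\tilde\xi,\cdot)$ equals $\gamma\pm n^{-1/4}$. At these thresholds the second pilot average has variance at most $C/(\ell m)=o(n^{-1/2})$. By Chebyshev's inequality, $\tilde c$ lies between them with probability tending to one. So (\ref{eq:d}) gives $\Prob(\tilde\lambda\in\Lambda_n)\to1$. In the next two steps we condition on the pilot and treat $\tilde\lambda$ as an arbitrary deterministic sequence in $\Lambda_n$.

\emph{The first term of $L$.} Put $\nu_n=\mu_m(\tilde\lambda)$ and $\bar g=k^{-1}\sum_j\bar g_j$. By Lemma~\ref{le:batch}, $W_j(\tilde\lambda)=\nu_n+\bar g_j+e_j$, where the $e_j$ are independent and centred and $m\E e_j^2\to0$. The average $A$ in (\ref{eq:dir}) with $x=W(\tilde\lambda)$ satisfies
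\[
\sqrt n(A-\nu_n)=\frac{k}{\sum_{j=0}^kE_j}\cdot\frac{\sqrt n}k\Bigl\{k\bar g+\sum_{j=1}^k(E_j-1)\bar g_j+\sum_{j=1}^kE_je_j-E_0\nu_n\Bigr\}.
\]
The first factor tends to one in probability. After multiplication by $\sqrt n/k$, the first two terms in braces are bounded in $L^2$, and the last two tend to zero in $L^2$. Hence
\[
\sqrt n(A-\nu_n-\bar g)=\frac{\sqrt n}k\sum_{j=1}^k(E_j-1)\bar g_j+o_P(1).
\]
As $g\in L^4(P)$, we have $\E(\sqrt m\,\bar g_j)^4\le C$. Therefore $k^{-1}\sum_jm\bar g_j^2\to\sigma^2$ and $k^{-2}\sum_jm^2\bar g_j^4\to0$ in probability. By Lyapunov's theorem, the conditional law of the right-hand side, given the data and the permutations, converges to $N(0,\sigma^2)$ in probability. Since $\delta\to0$,
\begin{equation}
\label{eq:first}
G_{\alpha-\delta}\{W(\tilde\lambda)\}=\nu_n+\bar g-z\sigma/\sqrt n+o_P(n^{-1/2}).
\end{equation}

\emph{The second term of $L$.} Fix $x\in\R$. For $\xi\in N$ and large $n$, let $c_x(\xi)$ be the largest $c\in[c_-,c_+]$ with $\mu(\xi,c)=\gamma+x/\sqrt n$. It exists by a), and
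\begin{equation}
\label{eq:cx}
\mu(\xi,c)\le\gamma+x/\sqrt n\quad\Longleftrightarrow\quad c\le c_x(\xi).
\end{equation}
Let $\Xi_n'$ be the set of $\xi\in\Xi_n\cap N$ with $(\xi,c_x(\xi))\in\Lambda_n$. Since $N$ is bounded, the size of $\Xi_n'$ and the values of $1/\{\delta\pi(\xi)\}$ on it are bounded by a power of $n$.

For $\xi\in\Xi_n'$, the variables $b+W_j(\xi,c_x(\xi))-W_j(\tilde\lambda)$ lie in $[0,2b]$. By Lemma~\ref{le:batch} their variance is at most $v=Cn^{-\eta/2}/m$. Let $s=\varepsilon/\sqrt n$ for a fixed $\varepsilon>0$. Then $mks^2\to\varepsilon^2$, and $b\le m+1$ gives $m(v+2bs)=O(n^{-\eta/2}+n^{-1/10})$. The exponent in Lemma~\ref{le:chernoff} thus grows at least like a positive power of $n$. So the bounds of that lemma, summed over $\Xi_n'$, tend to zero. By (\ref{eq:VT}), deviations in the other direction have total probability at most $\delta$. Therefore
\begin{equation}
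\label{eq:second}
\max_{\xi\in\Xi_n'}\bigl|L_1(\xi,c_x(\xi))-(\gamma+x/\sqrt n-\nu_n)\bigr|=o_P(n^{-1/2}).
\end{equation}

\emph{Conclusion.} The sequence $\tilde\lambda\in\Lambda_n$ was arbitrary, so (\ref{eq:first}) and (\ref{eq:second}) hold unconditionally. By d) and (\ref{eq:d}), $\Prob(\hat\xi\in\Xi_n')\to1$. Thus
\[
\sqrt n\{L(\hat\xi,c_x(\hat\xi))-\gamma\}=x-z\sigma+\sqrt n\,\bar g+o_P(1)\leadsto N(x-z\sigma,\sigma^2).
\]
The left-hand side is nonnegative exactly when $\hat c\le c_x(\hat\xi)$. Together with (\ref{eq:cx}), this proves (\ref{eq:limit}).

\subsection{Optimality}

We use the classical comparison with local alternatives. Fix $x>0$. Let $\psi$ be bounded with $\int\psi\,dP=0$ and $\int g\psi\,dP<-x$, and put $dQ_n=(1+\psi/\sqrt n)\,dP$. With $a=\sup|\psi|$,
\[
\Bigl|\prod_{i\le t}\Bigl\{1+\frac{\psi(Y_i)}{\sqrt n}\Bigr\}-1-\sum_{i\le t}\frac{\psi(Y_i)}{\sqrt n}\Bigr|\le\frac{a^2t^2}{n}e^{at/\sqrt n}.
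\]
Multiply by $1(\tau(\lambda)>t)$, take expectations under $P$, and sum over $t\in I$. By c), the sum of the right-hand sides is $O(1/n)$, uniformly over $\Lambda_n$. By (\ref{eq:ft}), replacing $\lambda$ with $\lambda_0$ in the linear term costs $o(n^{-1/2})$. Hence, uniformly over $\lambda\in\Lambda_n$,
\[
\mu(Q_n;\lambda)=\mu(P;\lambda)+n^{-1/2}\int g\psi\,dP+o(n^{-1/2}).
\]
For large $n$ it follows that $\mu(Q_n;\xi,c_x(\xi))<\gamma$ for all $\xi\in\Xi_n'$. On the event $\Omega_n=\{\hat\xi\in\Xi_n',\ \check c\le c_x(\hat\xi)\}$, the threshold $\check c$ therefore misses the target under $Q_n$. The guarantee gives $\Prob_{Q_n}(\Omega_n)\le\alpha$.

The log likelihood ratio of $P$ to $Q_n$ for the past data is asymptotically $N(\|\psi\|_2^2/2,\|\psi\|_2^2)$ under $P$ and $N(-\|\psi\|_2^2/2,\|\psi\|_2^2)$ under $Q_n$. The Neyman--Pearson lemma gives $\limsup\Prob_P(\Omega_n)\le\Phi(\|\psi\|_2-z)$. Bounded centred functions are dense among the centred functions in $L^2(P)$, so the infimum of $\|\psi\|_2$ over the admissible $\psi$ is $x/\sigma$. Now (\ref{eq:cx}) and $\Prob_P(\hat\xi\in\Xi_n')\to1$ prove (\ref{eq:optimal}). \qed

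\section{Proofs for the examples}
\label{app:ex}

\begin{proof}[Proof of Lemma~\ref{le:setups}]
a) Put $\mathbb G_Q=\sqrt n(\hat P-Q)$ and
\[
\Gamma_n(Q)=\sup_{A,A'\in\mathcal A}\frac{|\mathbb G_Q(A)-\mathbb G_Q(A')|}{\{Q(A\triangle A')+1/n\}^{1/4}}.
\]
Orthants with rational corners suffice in the supremum, so it is measurable. The functions $1_A-1_{A'}$ form a bounded class of VC type. For $1/n\le s\le2$, the maximal inequality of \citet[Corollary~5.1]{CCK} gives
\[
\E_Q\sup_{Q(A\triangle A')\le s}|\mathbb G_Q(A)-\mathbb G_Q(A')|\le C\bigl\{\sqrt{s\log(8/s)}+n^{-1/2}\log(8/s)\bigr\}\le2C\sqrt s\log(8/s),
\]
where $C$ depends only on $d$. Split the pairs according to $s/2<Q(A\triangle A')+1/n\le s$, for $s=2,1,1/2,\dots$. The series $\sum_ss^{1/4}\log(8/s)$ converges, so $\E_Q\Gamma_n(Q)\le K_d$ for all $n$ and $Q$. By Markov's inequality, the sets $\mathcal C_j=\{Q\in D_q:\Gamma_n(Q)\le K_dj^2/\alpha\}$ satisfy (\ref{eq:sets}).

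The class $\mathcal A$ is totally bounded under $\rho$. It is closed under intersections, so
\begin{equation}
\label{eq:rho}
|Q(A\triangle A')-\rho(A,A')|\le4\|Q-P\|.
\end{equation}
Let $\|Q_n-P\|\to0$. Under $\Prob_{Q_n}$, the finite-dimensional distributions of $\mathbb G_{Q_n}$ converge to those of the $P$-Brownian bridge, by Lindeberg's theorem. The bound $\E_{Q_n}\Gamma_n(Q_n)\le K_d$ and (\ref{eq:rho}) give asymptotic $\rho$-equicontinuity. This proves condition b), with a limit in $D_P$.

For condition c), let $P,Q_n\in\mathcal C_j$ and put $h_n=\sqrt n(Q_n-P)=\mathbb G_P-\mathbb G_{Q_n}$. Taking $A'=\emptyset$ shows that $h_n$ is bounded, so $\|Q_n-P\|\to0$. By (\ref{eq:rho}), uniformly in $A$ and $A'$,
\[
|h_n(A)-h_n(A')|\le(2K_dj^2/\alpha)\{\rho(A,A')+o(1)\}^{1/4}.
\]
Choose a subsequence that converges on a countable $\rho$-dense set. By the last display and total boundedness it converges uniformly, and its limit lies in $D_P$.

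b) Write $(a,s^2)$ for the mean and variance. The variable $\sqrt n\{|\hat a-a|/s+|\log(\hat s/s)|\}$ is a pivot. Let $\mathcal C_j$ be the set of parameters at which it does not exceed its $(1-\alpha/j^2)$-quantile. For fixed $j$ these quantiles are bounded in $n$, which gives condition c). Condition b) follows from equivariance and the central limit theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:smooth}]
a) We have $\hit(Q)=\int h\,dQ^T$ for a symmetric function $h$ with values in $[0,1]$. The $j$th derivative is $T(T-1)\cdots(T-j+1)\int h(x_1,\dots,x_j,\cdot)\,dQ^{T-j}$ for $j\le T$, and zero otherwise.

b) The case $c=\infty$ is trivial. On bounded measurable functions on $[0,c]$ define
\[
K_yf(s)=f(\max\{0,s+u(y)\})\,1(s+u(y)\le c),\qquad K_Q=\int K_y\,Q(dy),\qquad J_Q=\sum_{t\ge0}K_Q^t.
\]
The ARL from state $s$ is $J_Q1(s)$. It is largest at $s=0$, so the operator norm of $J_Q$ is $A(Q)=\ARL(Q)\ge1$. This is finite exactly when $Q(u>0)>0$, and then $J_Q$ is the inverse of $\mathrm{Id}-K_Q$. Differentiating the inverse along segments gives
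\[
A_j(Q;y_1,\dots,y_j)=\sum_{\omega}\bigl(J_QK_{y_{\omega(1)}}J_Q\cdots K_{y_{\omega(j)}}J_Q1\bigr)(0),
\]
where the sum is over all permutations. So $|A_j|\le j!A^{j+1}$. By the chain rule, the derivatives of $e^{-A/\gamma}$ up to order four are bounded by $C(\gamma)A^8e^{-A/\gamma}$, which is bounded in $A$.

Where $A=\infty$, set all derivatives to zero. On a segment, $A$ is either infinite throughout, or finite except possibly at one endpoint. At such an endpoint $A$ tends to infinity by Fatou's lemma, so the derivatives tend to zero. Thus (\ref{eq:smooth}) holds on every segment.

c) Here $\hit(Q;\xi)=\int h_\xi\,dQ^T$, where $h_\xi(y)$ is the probability of a fixed set under the normal distribution with mean $(y_t-\xi)_{t\le T}$ and covariance $s^2\mathrm{Id}$. Differentiating the normal density shows that the first four derivatives of $h_\xi$ in $\xi$ are bounded in terms of $T$ and $s$. Since $\xi(Q)$ is linear with a bounded derivative, the claim follows from the calculation in a) and the chain rule.
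\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:cusum}]
There is an $\varepsilon>0$ such that $\Prob(u(Y_1;\xi)>\varepsilon)\ge\varepsilon$ for all $\xi$ near $\xi_0$. Any $\lfloor c/\varepsilon\rfloor+1$ consecutive increments above $\varepsilon$ force a signal. For each finite $c$, the tail of $\tau(\xi,c)$ is therefore geometric, uniformly for $\xi$ near $\xi_0$. This gives c).

We have $\tau(\xi,c)>t$ exactly when $\sum_{i=i_1}^{i_2}u(Y_i;\xi)\le c$ for all $1\le i_1\le i_2\le t$. These sums have no atoms, so $\mu(\xi,\cdot)$ is continuous by dominated convergence.

Let $h\le1$ be the H\"older exponent. At $\xi_0$ each sum has a H\"older distribution function with the same exponent and constant as a single increment. Put $r=|\xi-\xi_0|\le1$. If $1(\tau(\xi,c)>t)\ne1(\tau(\xi_0,c)>t)$, then either $\sum_{i\le t}H(Y_i)>r^{-1/2}$, or one of the sums at $\xi_0$ lies within $r^{1/2}$ of $c$. This has probability at most $Ct^2r^{h/2}$. Taking the geometric mean with the tail bound and summing over $t$ gives, for each fixed $c$,
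\begin{equation}
\label{eq:holder}
\E|w(\tau(\xi,c))-w(\tau(\xi_0,c))|\le C|\xi-\xi_0|^{h/4}.
\end{equation}
As $c\to\infty$, $\mu(\xi_0,c)$ increases to $w(\infty)>\gamma$. Take $c_-=0$, choose $c_+$ with $\mu(\xi_0,c_+)>\gamma$, and choose $c_0$ by the intermediate value theorem. After shrinking $N$, conditions a) and b) follow from (\ref{eq:holder}).

It remains to prove e). Let $U_i=u(Y_i;\xi_0)$ and $\phi_{t,i}(v)=\Prob(\tau(\lambda_0)>t\mid U_i=v)-\Prob(\tau(\lambda_0)>t)$. These functions are nonincreasing, so the variables $\phi_{t,i}(U_1)$ have nonnegative covariances. Their sum is $g(Y_1)$. If $\sigma=0$, each of them therefore vanishes almost surely.

Choose $t\in I$ with $0<\Prob(\tau(\lambda_0)>t)<1$. For false alarm probabilities $t=T$ will do. For the ARL any large $t$ will do, because $\Prob(U_1\le0)>0$. Let $f=1(\tau(\lambda_0)>t)$, and let $f^{(i)}$ be obtained by replacing $U_i$ with an independent copy $U_i'$. Since $f$ is monotone in $U_i$,
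\[
\E(f-f^{(i)})^2=\E|f-f^{(i)}|=\E|\phi_{t,i}(U_i)-\phi_{t,i}(U_i')|=0.
\]
The Efron--Stein inequality gives $\Var f=0$, a contradiction.
\end{proof}

\end{document}
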